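# Diffeomorphic Moishezon Calabi-Yau threefolds.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

In this paper a Calabi-Yau threefold is a simply connected compact complex threefold $Z$ with trivial canonical bundle and $h^1(\mathcal O_Z)=h^2(\mathcal O_Z)=0$. It need not be Kähler. A basic problem in the classification of these threefolds is to decide how much of the complex geometry is fixed by the underlying six-manifold.

For projective threefolds much is known. Examples of Gross [9] and Ruan [17] show that the diffeomorphism type does not determine the deformation type. Wilson [19] asked whether it does so up to finitely many possibilities, and proved this for Picard number two. The recent preprints [2] and [3] together give a positive answer for every Picard number.

Projectivity, however, is easily lost under flops and small resolutions. These operations lead to Moishezon threefolds, i.e. those bimeromorphic to a projective variety. Reid's picture of the moduli of Calabi-Yau threefolds [16] is formulated for Moishezon spaces and their deformations. So one would like to know whether finiteness survives in this setting.

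We take *deformation equivalence* of Moishezon Calabi-Yau threefolds to be the equivalence relation generated by being two fibres of a smooth proper family over a connected complex manifold. Nothing is assumed about the other fibres of the family.

**Question 0.1.** *Does a closed six-manifold carry only finitely many deformation classes of Moishezon Calabi-Yau structures?*

The familiar infinite sequences of non-Kähler Calabi-Yau threefolds do not decide this, since their members are distinguished by topology. Flopping rational curves of increasing degree on a quintic gives Moishezon threefolds with different cubic forms (see Friedman [7] and Oguiso [15]). The examples of Hashimoto and Sano [10] have unbounded $b_2$. Fine and Panov [6] construct complex structures with trivial canonical bundle on one fixed manifold, and suggest that they lie in infinitely many components, but those structures have no apparent connection with Moishezon manifolds.

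We show that the answer is no.

**Theorem 0.2.** *There is a closed simply connected six-manifold, with $b_2=4$ and $b_3=138$, which carries infinitely many Moishezon Calabi-Yau structures, no two of them deformation equivalent. They are all bimeromorphic to a single smooth hypersurface of multidegree $(2,2,2,2)$ in $(\mathbf P^1)^4$.*

In fact this happens for a large supply of six-manifolds. To state this, we recall Wall's classification.

Let $\Lambda$ be a free abelian group of rank $\rho$. Let $V$ be the real vector space of pairs $(T,\ell)$, where $T$ is a symmetric trilinear form and $\ell$ a linear form on $\Lambda^\vee$. Let $W\subseteq V$ be the lattice of integer-valued pairs satisfying
$$T(x,x,x)\equiv \ell(x) \pmod 6\qquad\text{for all }x\in\Lambda^\vee.$$
Call $M$ a *Wall manifold* if it is a closed, oriented, simply connected, spin six-manifold with torsion-free homology. Given an identification $H_2(M,\mathbf Z)\cong\Lambda$, define $w(M)=(T,\ell)$ by
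$$T(x,y,z)=-x\cdot y\cdot z,\qquad \ell(x)=-\tfrac14\,p_1(M)\cdot x.$$
By [18], Theorem 5, we have $w(M)\in W$, and every element of $W$ occurs, with any even value of $b_3$. Moreover $M$ is determined up to orientation-preserving diffeomorphism by $b_3(M)$ and the $GL(\Lambda)$-orbit of $w(M)$. For a Calabi-Yau threefold, $\ell=c_2/2$.

A $(-1,-1)$-curve is a smooth rational curve with normal bundle $\mathcal O(-1)\oplus\mathcal O(-1)$. We need threefolds containing many of them.

Suppose we are given a non-empty open cone $\mathcal C\subseteq\Lambda_{\mathbf R}$, a linear form $\deg$ which is positive on $\mathcal C$, and a number $d_0$. We call a finite list of elements of $\mathcal C\cap\Lambda$ *admissible* if all its members have degree at least $d_0$ and each class of degree $d$ occurs at most $d^2$ times.

**Definition 0.3.** *Let $X$ be a projective Calabi-Yau threefold with torsion-free homology. Put $\Lambda=H_2(X,\mathbf Z)$, and measure degrees by an ample class. We say $X$ has enough curves if $\mathcal C$ and $d_0$ can be chosen so that*

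*(1) every element of $\mathcal C$ is strictly positive on all non-zero pseudo-effective divisor classes;*

*(2) every admissible list is the list of classes of a set of pairwise disjoint $(-1,-1)$-curves on $X$.*

**Theorem 0.4.** *Suppose $X$ has enough curves and $\rho=b_2(X)\ge4$. Then there is a translate $\Xi\subseteq V$ of a convex cone with non-empty interior, with the following property. Every Wall manifold $M$ with $b_3(M)=b_3(X)$ and $w(M)\in\Xi$ carries infinitely many Calabi-Yau structures bimeromorphic to $X$, no two of them deformation equivalent.*

Theorem 0.2 follows from this and Theorem 1.1. Note that $\Xi$ contains a positive proportion of the lattice $W$.

Here is the idea of the proof. For $a\in\Lambda$ put
$$m(a)=(a\otimes a\otimes a,\ a)\in W.$$
Flopping a $(-1,-1)$-curve of class $a$ adds $m(a)$ to $w(X)$. So we look for one $w\in W$ and one $\gamma\in GL(\Lambda)$ such that, for all large $n$, the element $\gamma^nw-w(X)$ is the sum of $m$ over an admissible list. The corresponding flops of $X$ are then all diffeomorphic.

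We find the curves in §1. In §2 we solve these equations, taking $\gamma$ to be multiplication by a suitable unit in a totally real field. In §3 we tell the flops apart by the minimum of $c_2$ on the divisor classes which stay effective under deformation.

## §1. Rational curves on tetraquadrics.

Let $P=(\mathbf P^1)^4$, let $h_1,\dots,h_4$ be the hyperplane classes, and put $L=h_1+\dots+h_4$. A *tetraquadric* is a member of $|2L|$. By the Lefschetz theorem, a smooth tetraquadric is a Calabi-Yau threefold with torsion-free homology and with $H_2=H_2(P,\mathbf Z)=\mathbf Z^4$. Its Euler number is $-128$, so $b_3=138$. We measure degrees by $L$.

**Theorem 1.1.** *A very general tetraquadric has enough curves.*

The method is that of Clemens [4] and Katz [11] for the quintic. One degenerates to a threefold swept out by K3 surfaces, and finds the curves on the surfaces whose Picard number jumps. What we need in addition is a lower bound for the number of curves in each class.

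Let $E=H^0(P,L)^{\oplus2}$, a vector space of dimension $32$. For $p\in E$ let $S_p$ be the zero scheme of $p$. Fix a small ball $\mathcal U\subseteq E$ over which $S_p$ is a smooth surface, hence a K3 surface. We identify all the lattices $H^2(S_p,\mathbf Z)$, $p\in\mathcal U$, with one lattice $\Gamma$.

Let $N\subseteq\Gamma$ be the span of the $h_i$. It is primitive by the Lefschetz theorem, and
$$\Big(\sum x_ih_i\Big)^2=4\sum_{i<j}x_ix_j.$$
Thus $N$ has signature $(1,3)$ and contains no vector of square $-2$. We identify $H_2(P,\mathbf Z)$ with $N^\vee$.

The orthogonal complement $N'$ of $N$ is even of signature $(2,16)$, and its discriminant group has at most four generators. By [14], Corollary 1.13.5, an indefinite even lattice splits off a hyperbolic plane if its rank exceeds the number of such generators by at least three. So
$$N'=\langle f,f'\rangle\oplus N_1,\qquad f^2=f'^2=0,\quad f\cdot f'=1.$$
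Let $\Omega(p)\in N'\otimes\mathbf C$ be the period of $S_p$, chosen holomorphically in $p$. For $\tau\in N'_{\mathbf R}$ put
$$\mathcal U_\tau=\{p\in\mathcal U:\ \Omega(p)\cdot\tau=0\}.$$

**Lemma 1.2.** *If $\tau_1,\dots,\tau_k\in N'_{\mathbf R}$ are linearly independent, then the functions $\Omega\cdot\tau_i$ have independent differentials along $\bigcap\mathcal U_{\tau_i}$. In particular this set is empty or a submanifold of codimension $k$.*

Proof. Let $S=S_p$. The Koszul complex shows that $E\to H^0(N_{S/P})$ is surjective, and that $h^1(\mathcal O_S(2h_i))=1$. Hence $h^1(T_P|_S)=4$. By the normal bundle sequence, the image of the Kodaira-Spencer map $E\to H^1(T_S)$ has dimension at least $16$. By the local Torelli theorem, the period map is then a submersion from $\mathcal U$ to the $16$-dimensional period domain of $N'$.

A dependence among the differentials would therefore make $\Omega$ a complex linear combination of the $\tau_i$. Since the $\tau_i$ are real and orthogonal to $\Omega$, this would give $\Omega\cdot\bar\Omega=0$, which is false. $\bullet$

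Write an element of $\Gamma$ as $\delta=c+\tau$, with $c\in N^\vee$ and $\tau\in N'^\vee$. We call $\delta$ *good* if $\delta^2=-2$, $c^2>0$, $c\cdot L>0$, and $\tau$ is primitive in $N'^\vee$.

**Lemma 1.3.** *Suppose $\operatorname{Pic}S_p$ has rank $5$ and contains a good class $\delta$. Then $\delta$ is the class of a smooth rational curve.*

Proof. Since $\tau$ is primitive, every element of $\operatorname{Pic}S_p$ has the form $x+k\tau$, with $x\in N^\vee$ and $k\in\mathbf Z$. Note that $\tau^2=-2-c^2<0$.

Suppose $x+k\tau$ is the class of an irreducible curve, so that $x\cdot L>0$. If the curve has non-negative square, then $x^2\ge0$. If it has square $-2$, then $k\ne0$, because $N$ is primitive and has no vector of square $-2$. In that case
$$x^2=-2+k^2(2+c^2)\ge c^2.$$
So every non-zero effective class projects to a non-zero element of the closed positive cone of $N_{\mathbf R}$.

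By Riemann-Roch, $\delta$ is effective. As $\delta^2<0$, it has a component $R$ which is a smooth rational curve. Let $x$ and $y$ be the projections of $R$ and $\delta-R$ to $N^\vee$. If $\delta\ne R$, then $x\cdot y>0$, and
$$c^2=x^2+2x\cdot y+y^2>x^2\ge c^2.$$
This is absurd, so $\delta=R$. $\bullet$

*Proof of Theorem 1.1.*

*Step 1. Choice of a pencil.*

Choose $g\in N_1$ with $g^2=-\alpha<0$, and let $N_2=g^\perp\subseteq N_1$. This lattice has rank $15$. Fix $p_0\in\mathcal U$, and choose a non-zero $\tau_0\in N_2\otimes\mathbf R$ orthogonal to $\Omega(p_0)$. Then $\tau_0^2<0$, and we scale so that $\tau_0^2=-1$. Choose $q_0\in E$ transverse to $\mathcal U_{\tau_0}$ at $p_0$.

By Lemma 1.2 and the implicit function theorem, there are a disc $\Delta$ about $0$ and a neighbourhood $\mathcal V$ of $\tau_0$ in $N'_{\mathbf R}$ such that all $(p,q)$ near $(p_0,q_0)$ satisfy:

(i) $p+tq\in\mathcal U$ for all $t\in\Delta$, and for each $\tau\in\mathcal V$ there is a $t\in\Delta$ with $p+tq\in\mathcal U_\tau$.

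We claim that almost all such $(p,q)$ also satisfy:

(ii) $S_{p+tq}$ has Picard number at most $5$ for all $t\in\Delta$;

(iii) if $t\in\Delta$ and $R\subseteq S_{p+tq}$ is a smooth rational curve with good class $c+\tau$, then $q$ is transverse to $\mathcal U_\tau$ at $p+tq$, and $q$ has no zero on $R$.

To see this, consider the map $(r,q,t)\mapsto(r-tq,q)$ to the $64$-dimensional space $E\times E$. By Lemma 1.2, the triples for which $S_r$ has Picard number at least $6$ lie in countably many manifolds of dimension $63$. Their image has measure zero, which gives (ii).

For (iii), fix a good class $\delta=c+\tau$. The points $r$ at which $\delta$ is the class of a smooth rational curve $R_r$ form an open subset of $\mathcal U_\tau$, over which $R_r$ varies holomorphically; this follows from $H^1(S_r,\mathcal O(R_r))=0$. The corresponding triples form a manifold of dimension $64$. For fixed $r$, a general $q$ is transverse to $\mathcal U_\tau$. It also has no zero on $R_r$, because $L$ is base point free. So the triples violating (iii) form a nowhere dense analytic subset, whose image has measure zero. There are only countably many $\delta$, and the claim follows.

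Fix $(p,q)$ satisfying (i), (ii) and (iii).

*Step 2. Counting curves.*

Let $\mathcal C$ be a small open cone about $(1,1,1,1)$ in $N^\vee_{\mathbf R}=\mathbf R^4$. This vector is a positive multiple of $L\in N$. So we may assume that $\mathcal C$ lies in the positive orthant, and that $c^2\ge\kappa(\deg c)^2$ on $\mathcal C$ for some $\kappa>0$.

*Claim: There is an $\epsilon>0$ with the following property. If $c\in\mathcal C\cap N^\vee$ has large enough degree $d$, then for at least $\epsilon d^{15}$ values of $t\in\Delta$ the surface $S_{p+tq}$ contains a smooth rational curve with good class $c+\tau$.*

Proof. Put $n=2+c^2$. Since $\Gamma$ is unimodular, there is a $z_0\in N_1^\vee$ with $c+z_0\in\Gamma$. We can take $z_0$ from a finite set independent of $c$. Write $z_0=z_1+\sigma g$, with $z_1\in N_2\otimes\mathbf Q$ and $\sigma\in\mathbf Q$.

Fix a Euclidean norm and a small $\eta>0$. Consider the vectors $z\in z_1+N_2$ with
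$$\|z/\sqrt n-\tau_0\|<\eta,\qquad (1-\eta^2)n<-z^2<n.$$
These conditions say that $z/\sqrt n$ lies in a fixed non-empty open subset of $N_2\otimes\mathbf R$. So for large $n$ there are at least a constant times $n^{15/2}$ such vectors.

For each of them, put $s_0=\sqrt{(n+z^2)/\alpha}$, so that $s_0\le\eta\sqrt n$. Choose $s\in\sigma+\mathbf Z$ with $|s-s_0|\le1$, and set
$$y=\tfrac12\alpha(s^2-s_0^2),\qquad \tau=z+sg+f+yf'.$$
We have $-2y=2+(c+z+sg)^2$, and $c+z+sg$ lies in the even lattice $\Gamma$. So $y$ is an integer, $c+\tau\in\Gamma$, and $(c+\tau)^2=-2$. Also $\tau\cdot f'=1$, so $\tau$ is primitive in $N'^\vee$. Thus $c+\tau$ is good.

Both $|s|$ and $|y|$ are $O(\eta\sqrt n+1)$. So if $\eta$ was chosen small enough and $n$ is large, then $\tau/\sqrt n\in\mathcal V$. By (i), (ii) and Lemma 1.3, $c+\tau$ is the class of a smooth rational curve on some $S_{p+tq}$.

Different $z$ give different $\tau$, and these are not proportional, since $\tau\cdot f'=1$. By (ii) they give different values of $t$. This proves the claim.

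Now choose $d_0$ large. In an admissible list, the number of entries of degree at most $d$ is $O(d^6)$, which is less than $\epsilon d^{15}$ for $d\ge d_0$. Go through the list in order of increasing degree. By the claim, we can represent its entries by smooth rational curves $R_i\subseteq S_{p+t_iq}$ with good classes and with the $t_i$ all distinct.

*Step 3. Passing to a smooth tetraquadric.*

Write $p=(p_1,p_2)$ and $q=(q_1,q_2)$, and let $X_0$ be the tetraquadric $p_1q_2-p_2q_1=0$. Away from the zeros of $q$, it is isomorphic to
$$\{(x,t)\in P\times\mathbf C:\ q(x)\ne0,\ \ p(x)+tq(x)=0\}.$$
By (iii), the curves $R_i$ lie in this open set, and $X_0$ is smooth along them. They are pairwise disjoint because the $t_i$ are distinct.

For $R=R_i$ there is an exact sequence
$$0\to\mathcal O_R(-2)\to N_{R/X_0}\to\mathcal O_R\to0.$$
If it split, then $R$ would deform to first order with $t$, and its class would stay of type $(1,1)$ to first order. This contradicts the transversality in (iii). So $R$ is a $(-1,-1)$-curve.

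Since $H^1(N_{R_i/X_0})=0$, the $R_i$ deform to disjoint $(-1,-1)$-curves on every tetraquadric near $X_0$, by [12]. The smooth tetraquadrics on which the given list is realized form a constructible set. We have just seen that it has non-empty interior, so it contains a dense Zariski open set. There are countably many admissible lists, so a very general tetraquadric $X$ realizes all of them.

Finally, the curve class $L^2$ on $X$ is $12(1,1,1,1)$. Being the square of an ample class, it is strictly positive on non-zero pseudo-effective classes. So condition (1) of Definition 0.3 holds after shrinking $\mathcal C$. $\bullet$

## §2. Sums of cubes.

This section is purely arithmetic. We keep the notation $\Lambda$, $V$, $W$, $m$ of the introduction, and extend $m$ to $\Lambda_{\mathbf R}$ by the same formula. The group $GL(\Lambda)$ acts on $V=\operatorname{Sym}^3\Lambda_{\mathbf R}\oplus\Lambda_{\mathbf R}$ and preserves $W$, and $\gamma\,m(a)=m(\gamma a)$.

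**Lemma 2.1.** *Let $u$ be a non-zero linear form on $\Lambda_{\mathbf R}$. Then the group $W$ is generated by the elements $m(a)$ with $a\in\Lambda$ and $u(a)>0$.*

Proof. We first ignore the condition on $u$. Let $e_1,\dots,e_\rho$ be a basis of $\Lambda$, let $(T,\ell)\in W$, and write $T_{ijk}$ for the coefficients of $T$.

Subtracting multiples of the $m(e_i)$, we may assume $\ell=0$. The congruence defining $W$ then gives $6\mid T_{iii}$ and $T_{iij}\equiv T_{ijj}\pmod2$. The following elements all have linear part zero.

(a) $m(2e_i)-2m(e_i)$. Its only non-zero coefficient is $T_{iii}=6$.

(b) $m(e_i\pm e_j)-m(e_i)\mp m(e_j)$. Its only non-zero coefficients are $(T_{iij},T_{ijj})=(\pm1,1)$.

(c) For distinct $i,j,k$, the alternating sum of $m$ over the sums of subsets of $\{e_i,e_j,e_k\}$. Its only non-zero coefficient is $T_{ijk}=1$.

So $(T,0)$ is an integral combination of these elements.

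Finally, $m$ is a polynomial map of degree three, so
$$m(a)=4m(a+b)-6m(a+2b)+4m(a+3b)-m(a+4b).$$
Taking $b\in\Lambda$ with $u(b)>|u(a)|$ completes the proof. $\bullet$

**Lemma 2.2.** *Let $\rho\ge4$, and let $\mathcal C\subseteq\Lambda_{\mathbf R}$ be a non-empty open cone. Then there is a $\gamma\in GL(\Lambda)$, diagonalizable over $\mathbf R$, whose eigenvalues $\lambda,\lambda_2,\dots,\lambda_\rho$ satisfy*
$$\lambda>1,\qquad \lambda^{-1/2}<\lambda_i<1\quad(2\le i\le\rho).\tag{2.2.1}$$
*Moreover $\gamma$ has a $\lambda$-eigenvector $e\in\mathcal C$ on which no non-zero element of $\Lambda^\vee$ vanishes.*

Proof. Identify $\Lambda$ with the ring of integers of a totally real field of degree $\rho$. By Dirichlet's unit theorem, the logarithms of the totally positive units form a lattice of full rank in the hyperplane $\sum x_i=0$ of $\mathbf R^\rho$.

The inequalities $-x_1/2<x_i<0$, for $i\ge2$, define an open cone in this hyperplane. It contains $(\rho-1,-1,\dots,-1)$ because $\rho\ge4$. So it contains a lattice point, and multiplication by the corresponding unit satisfies (2.2.1).

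The eigenvalue $\lambda$ is simple, so the unit generates the field and the characteristic polynomial is irreducible over $\mathbf Q$. The rational linear forms vanishing on a $\lambda$-eigenvector $e$ form a proper invariant subspace, which is therefore zero.

It remains to move $e$ into $\mathcal C$. Choose a non-zero $v\in\mathcal C\cap\Lambda$. As $e$ is not proportional to $v$, there is a $\phi\in\Lambda^\vee$ with $\phi(v)=0$ and $\phi(e)>0$. For large $k$, the automorphism $x\mapsto x+k\phi(x)v$ of $\Lambda$ takes $e$ into $\mathcal C$. We conjugate $\gamma$ by it. $\bullet$

These properties persist when $\gamma$ is replaced by a positive power. Let $K$ be the sum of the eigenspaces for $\lambda_2,\dots,\lambda_\rho$. For $a\in\Lambda_{\mathbf R}$ write
$$a=u(a)e+\bar a,\qquad \bar a\in K.$$
Put $\Lambda^+=\{a\in\Lambda: u(a)>0\}$. This set is preserved by $\gamma$ and $\gamma^{-1}$.

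The next lemma is the main point. It produces an element of $W$ which is carried to its image under $\gamma$ by *adding* terms $m(b)$.

**Lemma 2.3.** *Let $\Sigma\subseteq\Lambda^+$ be a finite set such that $m(\Sigma)$ generates $W$. After replacing $\gamma$ by a positive power, there are an integer $k\ge1$ and elements $b_1,\dots,b_s\in\Lambda^+$, not necessarily distinct, such that $A=k\sum_{a\in\Sigma}m(a)$ satisfies*
$$\gamma A=A+m(b_1)+\dots+m(b_s).\tag{2.3.1}$$

Proof. Decompose $V=V_+\oplus V_-$, where $V_-=\operatorname{Sym}^3K\oplus K$ and $V_+$ is spanned by the monomials in an eigenbasis which involve $e$.

The eigenvalues of $\gamma$ on $V_-$ lie between $0$ and $1$. Those on $V_+$ are $\lambda$, $\lambda^3$, $\lambda^2\lambda_i$ and $\lambda\lambda_i\lambda_j$, and by (2.2.1) these all exceed $1$. The component of $m(a)$ in $V_-$ is $m(\bar a)$.

Let $\mathcal K\subseteq V$ be the convex cone generated by $m(\Lambda^+)$.

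*Step 1. The elements $m(\bar a)$, $a\in\Lambda^+$, generate all of $V_-$ as a convex cone.*

By Kronecker's theorem, the ray $\{te:t\ge1\}$ is dense in $\Lambda_{\mathbf R}/\Lambda$. So for any $v\in K$ there are lattice points arbitrarily close to the ray $\{v+te:t\ge1\}$. This shows that $\{\bar a:a\in\Lambda^+\}$ is dense in $K$.

If the assertion failed, some non-zero linear form $\psi$ on $V_-$ would be non-negative on all the $m(\bar a)$. Then $\psi\circ m$ would be a non-zero odd polynomial on $K$ which is everywhere non-negative. This is impossible.

*Step 2. The closure of $\mathcal K$ contains $V_-$.*

By Step 1 there are $a_1,\dots,a_r\in\Lambda^+$ such that the sums $\sum t_im(\bar a_i)$, with $0\le t_i\le1$, fill a neighbourhood of $0$ in $V_-$.

Let $x\in V_-$. For large $n$, we can write $\gamma^nx$ as such a sum. Applying $\gamma^{-n}$ gives
$$\sum t_i\,m(\gamma^{-n}a_i)=x+\gamma^{-n}y_n,$$
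where $y_n\in V_+$ is bounded independently of $n$. The left side lies in $\mathcal K$, and the right side tends to $x$.

*Step 3.* The point $A_0=\sum_{a\in\Sigma}m(a)$ is interior to $\mathcal K$, because $m(\Sigma)$ spans $V$. Write $\gamma^{-n}A_0=y_n+x_n$, with $y_n\in V_+$ and $x_n\in V_-$.

Since $y_n\to0$, the point $A_0-y_n$ is interior to $\mathcal K$ for large $n$. By Step 2, $-x_n$ lies in the closure of $\mathcal K$. Hence their sum $A_0-\gamma^{-n}A_0$ is interior to $\mathcal K$, and so $\gamma^nA_0-A_0\in\mathcal K$.

By Carathéodory's theorem, $\gamma^nA_0-A_0$ is a non-negative combination of linearly independent elements of $m(\Lambda^+)$. The coefficients are then rational. Let $k$ be a common denominator, and replace $\gamma$ by $\gamma^n$. $\bullet$

**Proposition 2.4.** *Let $\rho\ge4$. Fix $\mathcal C$, $\deg$ and $d_0$, and let $w_0\in W$. Then there are $\gamma\in GL(\Lambda)$, $\lambda>1$, and a translate $\Xi\subseteq V$ of a convex cone with non-empty interior, such that every $w=(T,\ell)\in\Xi\cap W$ has the following properties.*

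*(a) For all large $n$, there is an admissible list $C_1,\dots,C_r$ with*
$$\gamma^nw=w_0+m(C_1)+\dots+m(C_r).$$

*(b) The sequence $\lambda^{-n}\gamma^n\ell$ converges to a point of $\mathcal C$.*

Proof. Take $\gamma$, $\Sigma$, $k$, $A$ and $b_1,\dots,b_s$ from Lemmas 2.1–2.3.

For $a\in\Lambda^+$ we have $\lambda^{-i}\gamma^ia\to u(a)e\in\mathcal C$. So there is a $\beta>0$ such that, for all large $i$,
$$\gamma^ia\in\mathcal C\quad\text{and}\quad\deg\gamma^ia\ge\beta\lambda^i\qquad\text{for all }a\in\Sigma\cup\{b_1,\dots,b_s\}.\tag{2.4.1}$$

By (2.2.1), all eigenvalues of $\gamma^{-1}$ on $V$ are less than $\lambda^{3/2}$. Choose a splitting of the surjection $\mathbf Z^\Sigma\to W$. It allows us to write, for each $j\ge0$,
$$\gamma^{-j}w_0=\sum_{a\in\Sigma}q_a\,m(a),\qquad q_a\in\mathbf Z,\quad |q_a|\le J,$$
where $J=J(j)$ is a positive integer with $J=O(\lambda^{3j/2})$.

Fix $j$ so large that (2.4.1) holds for all $i\ge j$, and so that
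$$\beta\lambda^j\ge d_0,\qquad (2k+s)J\le\tfrac12(\beta\lambda^j)^2.\tag{2.4.2}$$

First suppose that
$$w=JA+\sum_{a\in\Sigma}r_a\,m(a)\tag{2.4.3}$$
with integers $r_a\ge0$. Then $u(\ell)>0$, which gives (b). Applying (2.3.1) repeatedly, we get for $n>j$
$$\gamma^nw-w_0=\sum_{a\in\Sigma}(Jk-q_a)\,m(\gamma^ja)\;+\;J\sum_{i=j}^{n-1}\sum_{l=1}^{s}m(\gamma^ib_l)\;+\;\sum_{a\in\Sigma}r_a\,m(\gamma^na).$$
All the coefficients are non-negative integers. All the classes appearing lie in $\mathcal C$ and have degree at least $\beta\lambda^j\ge d_0$.

We count how often a given class, of degree $d$, occurs. The first sum contributes at most $2kJ$. For each $l$ the classes $\gamma^ib_l$ are distinct, so the second sum contributes at most $sJ$. By (2.4.2), these two contributions total at most $d^2/2$. If the class occurs in the third sum, then $d\ge\beta\lambda^n$. So that contribution is also at most $d^2/2$, once $n$ is large. The list is therefore admissible, and (a) holds.

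It remains to find a set $\Xi$ all of whose lattice points have the form (2.4.3). Let $\mathcal K_0$ be the convex cone generated by $m(\Sigma)$; it has non-empty interior. If $x=\sum t_am(a)\in W$ with $t_a\ge0$, then $x-\sum\lfloor t_a\rfloor m(a)$ lies in a fixed finite subset of $W$. Choose an integer $R$ such that every element of this subset is an integral combination of $m(\Sigma)$ with coefficients at least $-R$. Then we can take
$$\Xi=JA+R\sum_{a\in\Sigma}m(a)+\mathcal K_0.\qquad\bullet$$

## §3. Flops and their deformations.

Let $C$ be a $(-1,-1)$-curve on a compact complex threefold $X$. The blow-up $\pi:Y\to X$ of $C$ has exceptional divisor $Q\cong\mathbf P^1\times\mathbf P^1$, with normal bundle $\mathcal O(-1,-1)$. By [8], the other ruling of $Q$ can be contracted. This gives a morphism $\pi_+:Y\to X^+$ to a compact complex manifold, the flop of $X$ in $C$. The image $C^+$ of $Q$ is again a $(-1,-1)$-curve.

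The following lemma is standard; see [7] and [19], §1. We include the calculation, since our flops are not projective.

**Lemma 3.1.** *Let $X$ be a Moishezon Calabi-Yau threefold with torsion-free homology. Then so is $X^+$, and $b_3(X^+)=b_3(X)$. Strict transform identifies $H^2(X,\mathbf Z)$ with $H^2(X^+,\mathbf Z)$ and preserves effective classes. Under this identification,*
$$w(X^+)=w(X)+m([C]).$$

Proof. Removing a curve from a threefold does not change $\pi_1$, $H_2$ or $H^2$. So $X^+$ is simply connected with $H_2$ torsion-free, and by duality all its homology is torsion-free. The Euler numbers of $X$ and $X^+$ agree, and hence so do the third Betti numbers.

The canonical bundle of $X^+$ is trivial away from a curve, so it is trivial. The numbers $h^i(\mathcal O)$ are bimeromorphic invariants. Effective divisors correspond by taking closures from the common open set.

Let $D\in H^2(X,\mathbf Z)$, let $D^+$ be its transform, and put $k=D\cdot C$. Then $\pi_+^*D^+=\pi^*D+kQ$ and $D^+\cdot C^+=-k$. Since $(\pi^*D)^2\cdot Q=0$, $\pi^*D\cdot Q^2=-k$ and $Q^3=2$, we obtain
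$$(D^+)^3=D^3-k^3.$$
Since $c_1=0$, the formula for the Chern classes of a blow-up gives
$$\pi^*\big(c_2(X)+[C]\big)=c_2(Y)=\pi_+^*\big(c_2(X^+)+[C^+]\big).$$
Pairing with $\pi_+^*D^+$ yields $c_2(X^+)\cdot D^+=c_2(X)\cdot D+2k$. $\bullet$

We next need a deformation invariant which sees more than the topology. Let $Z$ be a Calabi-Yau threefold. Call a class $D\in H^2(Z,\mathbf Z)$ *stably effective* if, in every deformation of $Z$ over a polydisc, it is the class of an effective divisor on all fibres sufficiently near $Z$. Put
$$\nu(Z)=\inf\{c_2(Z)\cdot D:\ D\ne0\text{ stably effective}\}\in\mathbf Z\cup\{\pm\infty\}.$$

**Proposition 3.2.** *Deformation equivalent Moishezon Calabi-Yau threefolds have the same value of $\nu$.*

Proof. Call a Calabi-Yau threefold *regular* if its Frölicher spectral sequence degenerates at $E_1$. Moishezon Calabi-Yau threefolds are regular by [5].

*Step 1. The invariant $\nu$ is constant on small deformations of a regular $Z$.*

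The Bogomolov-Tian-Todorov theorem holds for every compact complex manifold with trivial canonical bundle and $E_1$-degeneration; see [1]. So the Kuranishi family $\mathcal Z\to B$ of $Z$ can be taken over a polydisc. After shrinking $B$, we may assume that the family is complete at each of its points [13], and that $h^1(\mathcal O)=h^2(\mathcal O)=0$ on every fibre.

Then $H^1(\mathcal O_{\mathcal Z})=H^2(\mathcal O_{\mathcal Z})=0$. So each $D\in H^2(Z,\mathbf Z)$ is the class of a line bundle on $\mathcal Z$, whose restriction to a fibre is the unique line bundle there with class $D$.

By semicontinuity, the locus in $B$ where $D$ is effective is a closed analytic subset. It is therefore either nowhere dense or all of $B$. In the first case, $D$ is stably effective on no fibre. In the second case, by completeness, it is stably effective on every fibre. So $\nu$ is constant on $B$.

*Step 2.* Consider a smooth proper family over a connected complex manifold $B$, two of whose fibres are Moishezon Calabi-Yau threefolds. Let $B^0\subseteq B$ be the locus where
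$$\sum h^{p,q}=\sum b_k\qquad\text{and}\qquad h^{0,1}=h^{0,2}=0.$$
It contains the two given points. Its complement is a closed analytic subset by semicontinuity, so $B^0$ is connected.

Each fibre over $B^0$ has $c_1=0$ in integral cohomology and $h^1(\mathcal O)=0$, so its canonical bundle is trivial. Thus it is a regular Calabi-Yau threefold. By Step 1, $\nu$ is locally constant on $B^0$, hence constant. $\bullet$

*Proof of Theorem 0.4.* Apply Proposition 2.4 with $w_0=w(X)$, and with the cone $\mathcal C$ and the bound $d_0$ of Definition 0.3. Let $M$ be a Wall manifold with $b_3(M)=b_3(X)$ and $w(M)=w=(T,\ell)\in\Xi$.

For each large $n$, choose pairwise disjoint $(-1,-1)$-curves on $X$ realizing the list in Proposition 2.4 (a). Let $Z_n$ be the result of flopping all of them. By Lemma 3.1, $Z_n$ is a Moishezon Calabi-Yau threefold with torsion-free homology, and
$$b_3(Z_n)=b_3(M),\qquad w(Z_n)=\gamma^nw.$$
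By Wall's theorem, $Z_n$ is diffeomorphic to $M$.

*Claim 1: $\nu(Z_n)<+\infty$.*

Let $H$ be a very ample class on $X$. In a small deformation of $Z_n$ over a polydisc, the flopped curves deform to disjoint families of $(-1,-1)$-curves, by [12]. Flopping these back simultaneously, again using [8], gives a deformation of $X$.

Since $H^1(X,H)=0$, the sections of $H$ extend to the nearby fibres of this deformation. Taking strict transforms, we see that $H$ is stably effective on $Z_n$. This proves the claim.

*Claim 2: $\nu(Z_n)\to+\infty$.*

We have $c_2(Z_n)=2\gamma^n\ell$. By Proposition 2.4 (b), $\lambda^{-n}c_2(Z_n)$ converges to an element of $\mathcal C$. That element is strictly positive on the non-zero pseudo-effective classes of $X$.

The pseudo-effective cone is closed. So there is an $\epsilon>0$ such that, for all large $n$ and all pseudo-effective classes $D$ on $X$,
$$c_2(Z_n)\cdot D\ge\epsilon\lambda^n\|D\|.$$
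A non-zero stably effective class on $Z_n$ is a non-zero integral effective class on $X$, so its norm is bounded away from zero. This proves the claim.

Thus $\nu$ takes infinitely many values on the $Z_n$. By Proposition 3.2, infinitely many of them are pairwise not deformation equivalent. $\bullet$

*Remark 3.3.* For large $n$, the threefold $Z_n$ is not projective. An ample class on $Z_n$ would have an effective multiple on $X$, and so would be positive on the curves we flopped. It would then be negative on their replacements.

*Remark 3.4.* Blowing up a smooth rational curve does not change $H^3$. So all the $Z_n$ have the same polarized integral Hodge structure on $H^3$ as $X$. Thus even the diffeomorphism type and the periods together leave infinitely many possible deformation classes.

*Remark 3.5.* The hypothesis $\rho\ge4$ is used only in Lemma 2.2, and there it cannot be dropped. Indeed $\prod_{i\ge2}(\lambda\lambda_i^2)=\lambda^{\rho-3}$, so (2.2.1) has no solution for $\rho\le3$.

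Our argument therefore leaves the following open.

**Questions 3.6.**

*(1) Does Question 0.1 have a positive answer when $b_2\le3$?*

*(2) Can the six-manifold underlying a projective Calabi-Yau threefold carry infinitely many deformation classes of Moishezon Calabi-Yau structures?*
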